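\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\FF}{\mathbf F}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Neg}{\operatorname{neg}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\stat}[2]{\medskip{\bf #1} {\em #2}\medskip}

\begin{document}

\title{Two-sided quantum Lefschetz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Lefschetz theorem of Coates and Givental passes from the genus $0$ Gromov--Witten theory of a manifold $X$ to that of a convex complete intersection by means of a hypergeometric modification. We show that it is one half of a correspondence which holds for every smooth divisor $Y$ in every projective orbifold $X$, with no positivity assumption and with arbitrary cohomology classes. In non-negative weights the equations of the Lagrangian cone of $X$ imply those of $Y$. In negative weights the equations of $Y$ imply those of $X$ (Theorem 1).

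For a divisor with normal crossings, the cones of all strata are consequently described by hypergeometric modifications of a single series. We determine all such series, and they generate each cone entirely (Theorem 2). They are preserved by pull-back to toroidal modifications (Theorem 3). This gives mirror formulas for root stacks and for weighted blow-ups along strata, again without positivity.
\end{abstract}

\maketitle

\noindent{\bf Introduction.}
Let $j:Y\subset X$ be a smooth rational curve on a K3 surface. Write $\rho$ for the class of $Y$ and $P$ for the class of a point on $Y$, so that $j^*\rho=-2P$. Consider the series
\[
g=z\sum_{d\ge0}\frac{Q^d}{\prod_{k=1}^d(P+kz)^2},\qquad
f=z+z\sum_{d>0}Q^d\,j_*\frac{\prod_{k=1}^{2d-1}(-2P-kz)}{\prod_{k=1}^d(P+kz)^2}.
\]
The first is the J-function of $Y$. The second is a value $ze^{\tau\rho/z}$ of the J-function of $X$. Indeed, with $a_d=(2d-1)!/(d!)^2$ and $\tau=-\sum a_dQ^d$, this amounts to the known identity
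\[
\Big(\sum_{d>0}a_dQ^d\Big)^2=2\sum_{d>1}a_d\Big(\frac1{d+1}+\dots+\frac1{2d-1}\Big)Q^d .
\]
The factor which turns $g$ into $f$ is the inverse of the hypergeometric factor in \cite[Theorem 2]{CG}, with multiplication by $\rho$ replaced by $j_*$. For this negative divisor the quantum Lefschetz principle therefore holds in the opposite direction. We will prove that for an arbitrary divisor both directions hold at once, each in its own range of degrees.

\medskip

Theorem 2 of \cite{CG} concerns twisted invariants, and in that form it extends to orbifolds and to all line bundles \cite{Ts,CCIT1}. The passage from twisted invariants to those of $Y$ uses convexity \cite{CG,Co}, and on orbifolds it can fail even for positive bundles \cite{CGI}; see also \cite{SW}. J.~Wang overcame this difficulty for complete intersections in toric stacks \cite{W1}, and then for sums of semi-positive line bundles on arbitrary orbifolds and a class of admissible series \cite{W2}. For general divisors in manifolds, Fan and Lee \cite{FL} found a recursion by graph sums. It reduces the invariants of $Y$ with ambient constraints and $Y\cdot d>2g-2$ to invariants of $X$ and lower invariants of $Y$. Curves inside a non-nef divisor also enter the mirror map in You's relative mirror theorem \cite{Y1,Y2}.

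Theorems 1 and 2 keep the closed hypergeometric form of \cite{CG} and remove all positivity. They reach the whole cohomology of the complete intersection, and they supply a converse. The price is that equations of $Y$ must be used in negative weights, and we show in Section 10 that this cannot be avoided. Theorem 3 extends the principle from the strata of $X$ to the strata of all its toroidal modifications.

The proof of Theorem 1 uses the deformation to the normal cone and polynomiality in the equivariant parameter, as in \cite{FL}; compare also \cite{W1,Ir}. The description of an equivariant cone by its poles comes from \cite{Gi1,Br,CCIT2,JTY}. What is new is that any pair $(f,g)$ related as above produces an explicit solution of the recursion for the poles. If $f$ or $g$ missed its cone, the first discrepancy would be a polynomial class with a pole in the equivariant parameter.

\sect{1. Cones.}
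By an {\em orbifold} $Z$ we mean a smooth Deligne--Mumford stack over $\CC$ with projective coarse space, possibly disconnected or empty. The components of the inertia stack $IZ$ are called {\em sectors}, and $H(Z)=H^*(IZ;\CC)$. Correlators and the Poincar\'e pairing are normalized as in \cite[Section 2]{CCIT1}. In particular $\psi$ refers to the coarse curve.

A {\em ground ring} is a finite-dimensional local super-commutative $\CC$-algebra $R$, with maximal ideal $\m$, together with a multiplicative map $d\mapsto Q^d$ from the semigroup of degrees of curves. We require that $Q^d\in\m$ for $d\neq0$ and that $Q^d=0$ for almost all $d$. All statements pass to projective limits of ground rings, such as rings of power series over the Novikov ring. Curves in a suborbifold are recorded by their degrees in the ambient orbifold.

Let $f\in z+H(Z)\otimes\m((z))$ be even. Let $[f]_+$ and $[f]_-$ be its parts with non-negative and negative powers of $z$, and put $t=[f]_+-z$. The {\em defect} of $f$ is
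\begin{equation}\label{defect}
\delta_Z(f)=[f]_--\sum_{n,d,a}\frac{Q^d}{n!}
\Big\langle t(-\psi),\dots,t(-\psi),\frac{\phi_a}{z-\psi}\Big\rangle_{0,n+1,d}\phi^a ,
\end{equation}
where $\{\phi_a\}$ and $\{\phi^a\}$ are dual bases. The sum is finite. The equation $\delta_Z=0$ defines the Lagrangian cone $\LL_Z$ of \cite{CG}, with the sign of $z$ reversed. Note that $f-\delta_Z(f)\in\LL_Z$. We will often use the following observation:
\begin{equation}\label{order}
\text{each term of the sum in \eqref{defect} has $d\ne0$ or $n\ge2$.}
\end{equation}
In particular, the sum modulo $\m^{k+1}$ depends only on $t$ modulo $\m^k$.

Put $\HH_+=H(Z)\otimes R[[z]]$ and $S_\tau v=\partial_vJ_Z(\tau,z)$. Every point $f\in\LL_Z$ lies in $zS_\tau\HH_+$ for some $\tau\in H(Z)\otimes\m$, and the tangent space at $f$ is $T_f=S_\tau\HH_+$ \cite{CG,Ts}, \cite[Appendix B]{CCIT1}. The quantum differential equation and the divisor equation read
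\begin{equation}\label{qde}
z\partial_vS_\tau=S_\tau\circ(v\bullet_\tau),\qquad
z\partial_\mu S_\tau=\mu S_\tau+z\,\theta_\mu S_\tau .
\end{equation}
Here $\mu\in H^2(Z)$, and $\theta_\mu$ multiplies the degree $d$ term of $S_\tau$ by $\mu(d)$.

\sect{2. Graded series.}
Let $M_1,\dots,M_r$ be line bundles on $Z$ with first Chern classes $\mu_i$. A system of {\em weights} for them is a grading $R=\bigoplus_{w\in\QQ^r}R_w$ in which $Q^d$ has weight $(\mu_1(d),\dots,\mu_r(d))$. The weights of the other variables are arbitrary.

Let $Z^w$ be the union of the sectors on which each $M_i$ has age $-w_i$ modulo $\ZZ$. A series $f=\sum f_w$ as in Section 1 is {\em graded} if $f_w\in H^*(Z^w)\otimes R_w((z))$. The degree of a line bundle on an orbifold curve is congruent to the sum of its ages at the marked points. Hence the defect of a graded series has components $\delta_Z(f)_w\in H^*(Z^w)\otimes R_w[z^{-1}]$.

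Let $\nabla_i$ be the operator which multiplies terms of weight $w$ by $\mu_i+w_iz$. For $w\in\QQ$ put
\[
(x)_w=\frac{\prod_{k\le w}(x+kz)}{\prod_{k\le0}(x+kz)},\qquad
\gamma_w(x)=\frac{\prod_{w<k<0}(x+kz)}{\prod_{0<k\le w}(x+kz)} .
\]
In such products $k$ runs over $w+\ZZ$. Thus $1/(x)_w$ equals $x\gamma_w(x)$ if $w$ is a negative integer, and $\gamma_w(x)$ otherwise.

The first two lemmas adapt the arguments of \cite[Section 8]{CG} and \cite[Section 4]{CCIT1} to arbitrary weights.

\stat{Lemma 1.}{Let $P$ be a polynomial in $z,\nabla_1,\dots,\nabla_r$ with even coefficients from $\m$, written on the left. Then $e^{P/z}$ preserves $\LL_Z$.}

{\em Proof.} Let $\theta$ be the derivation of $R$ acting by $w_i$ on $R_w$. By \eqref{qde},
\[
\nabla_i(S_\tau p)=S_\tau\big((\theta\tau+\mu_i)\bullet_\tau p+z\theta p\big).
\]
So $\nabla_i$ preserves $T_f$, and $Pf/z\in T_f$ at every point $f$ of the cone. The series $f_s=e^{sP/z}f$ is polynomial in $s$. Suppose that $\delta_Z(f_s)\equiv0\pmod{s^n}$. Tangency at the point $f_s-\delta_Z(f_s)$ gives $\partial_s\delta_Z(f_s)\equiv0\pmod{s^n}$. Thus $\delta_Z(f_s)=0$ by induction on $n$. \qed

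\medskip

Let $\chi_1,\dots,\chi_r$ be non-zero equivariant parameters, and extend scalars to the field which they generate. Twisting the correlators and the pairing in \eqref{defect} by the inverse equivariant Euler class of $\bigoplus M_i$ gives a defect $\delta^{\tw}_Z$ and a cone $\LL_Z^{\tw}$.

\stat{Lemma 2.}{If $f\in\LL_Z$ is graded, then the Laurent expansion at $z=0$ of $\sum_wf_w/\prod_i(\chi_i+\mu_i)_{w_i}$ lies on $\LL_Z^{\tw}$.}

{\em Proof.} Twist first by the classes $\exp\sum_ks_{i,k}\operatorname{ch}_k$ of the bundles $M_i$, with formal parameters $s_{i,k}$. Put $s_i(x)=\sum s_{i,k}x^k/k!$ and
\[
G_i(x)=\sum_{l+m>0}s_{i,l+m-1}\frac{B_m}{m!}\frac{x^l}{l!}(-z)^{m-1},
\quad\text{so that}\quad G_i(x-z)-G_i(x)=s_i(x).
\]
The quantum Riemann--Roch theorem (\cite{CG,Ts}, in the form \cite[Theorem 4.1]{CCIT1}) says that the twisted cone is $\Delta\LL_Z$. Here $\Delta=\exp\sum_iG_i(\mu_i-a_iz)$ on a sector with ages $a_i\in[0,1)$. By Lemma 1 this cone contains
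\[
\Delta\, e^{-\sum G_i(\nabla_i)}f=\sum_wf_w\prod_i
\frac{\prod_{k\le w_i}e^{s_i(\mu_i+kz)}}{\prod_{k\le0}e^{s_i(\mu_i+kz)}} .
\]
Each coefficient of the twisted defect of the right side is a polynomial in $e^{\pm s_{i,0}}$ and finitely many other $s_{i,k}$. We may therefore substitute $e^{s_i(x)}=1/(\chi_i+x)$. \qed

\medskip

Let $(v_{\alpha i})$ be a non-degenerate integer $r\times r$ matrix. Let $\pi:\GG\to Z$ be the gerbe which classifies line bundles $M'_\alpha$ with isomorphisms $\bigotimes_\alpha(M'_\alpha)^{v_{\alpha i}}\cong M_i$. The equations $w_i=\sum_\alpha v_{\alpha i}u_\alpha$ define weights $u$ for the $M'_\alpha$, and $\GG^u$ is a gerbe over $Z^w$.

\stat{Lemma 3.}{If $f\in\LL_Z$ is graded, then the sum of the pull-backs of the $f_w$ to the corresponding $\GG^u$ lies on $\LL_\GG$.}

{\em Proof.} Fix a degree and the weights of $n$ inputs in \eqref{defect}. The congruence between degrees and ages forces the output into $\GG^u$, where $u$ is the total weight. For such a choice of sectors, the genus $0$ virtual class for $\GG$ pushes forward to $1/|\det v|$ times that for $Z$; see \cite{AJT}, and \cite{TT} for an orbifold base. The classes $\psi$ correspond, and the Poincar\'e pairing is multiplied by the same factor $1/|\det v|$. So the defect of the pull-back is the pull-back of the defect. \qed

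\sect{3. Quantum Lefschetz.}
Let $Y$ be any smooth divisor in an orbifold $X$, let $\rho$ be its class, and fix weights for $\mathcal O(Y)$. The inclusion $j:Y^w\to X^w$ is that of a smooth divisor if $w\in\ZZ$, and is an isomorphism otherwise. We call graded Laurent polynomials $f$ on $X$ and $g$ on $Y$ {\em related} if
\begin{equation}\label{related}
\begin{aligned}
g_w&=j^*f_w\prod_{0<k\le w}(\rho+kz)&&\text{for } w\ge0,\\
f_w&=j_*g_w\prod_{w<k<0}(\rho+kz)&&\text{for } w<0 .
\end{aligned}
\end{equation}
A related pair has one free component in each weight, while the two cones impose two equations in each weight. The theorem says that this overdetermined system is consistent.

\stat{Theorem 1.}{Let $f$ and $g$ be related. Suppose that $\delta_X(f)_w=0$ for all $w\ge0$ and $\delta_Y(g)_w=0$ for all $w<0$. Then $f\in\LL_X$ and $g\in\LL_Y$.}

The proof is in Section 7. In the opening example $Q$ has weight $-2$, and the hypothesis reduces to $g\in\LL_Y$.

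\sect{4. Normal crossings.}
Let $D_1,\dots,D_r\subset X$ be smooth divisors meeting transversally, with classes $\rho_i$, and fix weights for the $\mathcal O(D_i)$. Put $D_K=\bigcap_{i\in K}D_i$, with $D_\emptyset=X$, and $\Neg(w)=\{i:w_i<0\}$. Consider even collections $b\equiv z\pmod\m$ with components
\[
b_w\in H^*\big(D^w_{\Neg(w)}\big)\otimes R_w[z,z^{-1}],\qquad w\in\QQ^r .
\]
The {\em hypergeometric modification} of $b$ on the stratum $D_K$ is the graded series
\begin{equation}\label{IK}
I_K(b)=\sum_w\iota_*\Big(b_w\big|_{D^w_{K\cup\Neg(w)}}\Big)\prod_{i\notin K}\gamma_{w_i}(\rho_i),
\end{equation}
where $\iota$ is the inclusion into $D_K^w$. We call $b$ an {\em I-function of the pair} $(X,D)$ if $I_K(b)\in\LL_{D_K}$ for every $K$.

\stat{Theorem 2.}{(i) A collection $b$ is an I-function of $(X,D)$ if and only if
\begin{equation}\label{eqs}
\delta_{D_K}\big(I_K(b)\big)_w=0\quad\text{for each $w$ and the single stratum } K=\Neg(w).
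\end{equation}
(ii) Let $p\equiv z\pmod\m$ be any collection whose components are polynomial in $z$. There is exactly one I-function $b$ with $[I_{\Neg(w)}(b)_w]_+=p_w$ for all $w$.}

{\em Proof.} (i) The divisors $D_i$ with $w_i\in\ZZ$ cut $X^w$ transversally, and the others contain it. Hence, for $i\notin K$, the series $I_K(b)$ and $I_{K\cup i}(b)$ are related with respect to the divisor $D_{K\cup i}\subset D_K$ and the weight $w_i$.

Assume \eqref{eqs} and argue by induction on $\dim R$, the case $R=\CC$ being trivial. Choose a non-zero homogeneous $e\in\m$ with $e\m=0$, and let $w$ be its weight. By the induction hypothesis for $R/(e)$, the defect of $I_K(b)$ has the form $e\eta_K$. Theorem 1 gives, for $i\notin K$,
\[
\eta_K=0\Rightarrow\eta_{K\cup i}=0\ \text{ if } w_i\ge0,\qquad
\eta_{K\cup i}=0\Rightarrow\eta_K=0\ \text{ if } w_i<0 .
\]
We know that $\eta_{\Neg(w)}=0$. Every $K$ is obtained from $\Neg(w)$ by adding indices with $w_i\ge0$ and removing indices with $w_i<0$. So all $\eta_K$ vanish.

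(ii) The component $I_{\Neg(w)}(b)_w$ is $b_w$ times an invertible Laurent polynomial. Equation \eqref{eqs} sets it equal to $p_w$ plus a sum of correlators. By \eqref{order}, this determines $b$ modulo $\m^{k+1}$ from $b$ modulo $\m^k$. \qed

\medskip

In the absence of negative weights we may take $b_w=f_w\prod_i(\rho_i)_{w_i}$, and only the equations of $X$ occur in \eqref{eqs}.

\stat{Corollary 1.}{If all weights in $R$ are non-negative and $f\in\LL_X$ is a graded Laurent polynomial, then $\sum_wf_w|_{D_K}\prod_{i\in K}(\rho_i)_{w_i}$ lies on $\LL_{D_K}$.}

For a manifold, nef divisors and $f=J_X$, this is the restriction of the series $I_{X,Y}$ of \cite{CG}. For orbifolds it is the semi-positive situation of \cite{W2}. Such series take values in the image of $H(X)$. Negative weights remove this limitation.

\stat{Corollary 2.}{For each $K$ there is an I-function $b$ of $(X,D)$ such that $I_K(b)$ generates the entire cone $\LL_{D_K}$. That is, Birkhoff factorization and an invertible mirror map recover from $I_K(b)$ the J-function on the whole of $H(D_K)$.}

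{\em Proof.} Choose a basis $\{\phi_a\}$ of $H(D_K)$ compatible with the sectors, and adjoin dual variables $x_a$ to the Novikov ring. Give $x_a$ the weight $w$ for which $\phi_a\in H^*(D_K^w)$, with $w_i\in[-1,0)$ for $i\in K$ and $w_i\in[0,1)$ for $i\notin K$. Apply Theorem 2 to $p=z+\sum x_a\phi_a$. Then $I_K(b)\equiv z+\sum x_a\phi_a$ modulo $Q$ and terms quadratic in $x$. So the $x$-derivatives form a basis of the tangent space over $R[[z]]$, and $x\mapsto\tau$ is invertible. \qed

\stat{Corollary 3.}{Let $Y$ be a smooth divisor in a projective manifold $X$. The genus $0$ descendents of $X$ with $\rho(d)\ge0$, together with those of $Y$ with $\rho(d)<0$, determine through \eqref{related} all genus $0$ descendents of $X$. They also determine all those of $Y$ in which every constraint but one comes from $X$.}

{\em Proof.} Take $p_0=z+t(z)$, where the coefficients of $t$ are independent variables of weight $0$, and $p_w=0$ for $w\ne0$. Then $[f]_+$ has weights $\le0$, so the equations of $X$ in weights $\ge0$ involve only degrees with $\rho(d)\ge0$. Similarly $[g]_+$ has weights $\ge0$, so the equations of $Y$ in weights $<0$ involve only $\rho(d)<0$. Finally, $[f]_+\equiv z+t$ and $[g]_+\equiv z+j^*t$ modulo $Q$, and $[g]_+$ lies in the image of $j^*$. Thus they are general inputs of the required kinds. \qed

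\sect{5. Toroidal modifications.}
Let $\Sigma$ be a simplicial fan which subdivides the orthant $\RR^r_{\ge0}$ and carries a strictly convex piecewise linear function. Choose a non-zero integer vector $v_\alpha$, not necessarily primitive, on each ray. Let $\Omega\subset\CC^{\{\alpha\}}$ consist of the points whose vanishing coordinates index a cone of $\Sigma$. The divisors $D_i$ define a smooth map $X\to[\CC^r/(\CC^\times)^r]$. The monomials $\prod_\alpha x_\alpha^{v_{\alpha i}}$ define a map from $[\Omega/(\CC^\times)^{\{\alpha\}}]$ to the same stack.

The fiber product $\pi:X_\Sigma\to X$ is an orbifold with transversal smooth divisors $D'_\alpha$, and $\pi^*D_i=\sum_\alpha v_{\alpha i}D'_\alpha$. Root stacks and iterated weighted blow-ups along strata are of this form.

We must enlarge the ground ring. For $u\in\QQ^{\{\alpha\}}$ put $w(u)=\sum u_\alpha v_\alpha$, and consider formal sums $\sum c_uy^u$ with $c_u\in R_{w(u)}$. If $C$ is a maximal cone, $u$ is a linear function $u_C(w,l)$ of $w=w(u)$ and of $l=(u_\alpha)_{\alpha\notin C}$. Put
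\[
\varphi_C(c)=c\,y^{u_C(w,0)}\quad(c\in R_w),\qquad q_{C,\alpha}=y^{u_C(0,e_\alpha)}\quad(\alpha\notin C).
\]
Let $R_\Sigma$ be the completion of the algebra generated by all $\varphi_C(R)$ and all $q_{C,\alpha}^{1/N}$, where $N$ is a common denominator of the weights and of the degrees of curves. By strict convexity the exponents of the $q_{C,\alpha}$ lie in an open half-space. So $R_\Sigma$ is a complete local ring of formal sums, graded by $u$.

To a degree $d'$ on $X_\Sigma$ we assign $Q^{\pi_*d'}y^u$, where $u_\alpha=D'_\alpha\cdot d'$. This lies in $R_\Sigma$, because for an irreducible curve the set $\Neg(u)$ indexes a cone.

If $w(u)_i<0$, then $u_\alpha<0$ for some $\alpha$ with $v_{\alpha i}>0$. Therefore $\pi$ maps $D'^{\,u}_{\Neg(u)}$ to $D^{w}_{\Neg(w)}$, where $w=w(u)$, and we can define
\[
(\pi^*b)_u=y^u\,\pi^*b_{w(u)} .
\]
This vanishes unless the negative and the non-integer coordinates of $u$ together index a cone. Hence its coefficients lie in $R_\Sigma$.

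\stat{Theorem 3.}{If $b$ is an I-function of $(X,D)$, then $\pi^*b$ is an I-function of $(X_\Sigma,D')$.}

\sect{6. The master space.}
Blow up $X\times\CC^r$ successively along the loci $D_i\times\{t_i=0\}$. For each $i$ we get three divisors: the proper transform of $D_i\times\CC^r$, the exceptional divisor $B_{\ep_i}$, and the proper transform $B_{\tau_i}$ of $\{t_i=0\}$. The first and the last are disjoint. Apply the construction of Section 5 to the proper transforms of the $D_i\times\CC^r$.

The result $W$ has divisors $B_\nu$, where $\nu$ runs over the rays $\alpha$ of $\Sigma$ and the symbols $\ep_i,\tau_i$. Its general fiber over $\CC^r$ is $X_\Sigma$. The torus $T=(\CC^\times)^r$, or a finite cover of it, acts on $W$ by scaling the $t_i$ with weights $\la_i$. The equivariant classes $U_\nu$ of the $B_\nu$ satisfy
\begin{equation}\label{rel}
U_{\ep_i}+U_{\tau_i}=\la_i,\qquad U_{\ep_i}+\sum_\alpha v_{\alpha i}U_\alpha=\rho_i .
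\end{equation}

The fiber of $W$ over $0$ is a union of toric bundles over the strata $D_J$. The fixed locus is the disjoint union of strata $A=A_{J,C}$ of $W$, where $J\subset\{1,\dots,r\}$ and $C$ is a $|J|$-dimensional cone of $\Sigma$ in the face $\RR_{\ge0}^J$. Relative to $A$, the divisors are of three kinds:
\begin{itemize}
\item {\em normal}: $\alpha\in C$, $\ep_i$ with $i\in J$, and $\tau_i$ with $i\notin J$. Their intersection is $A$.
\item {\em transversal}: $\ep_i$ with $i\notin J$. They cut out the preimages of the $D_i$ in $A$.
\item {\em absent}: all the others. They do not meet $A$.
\end{itemize}
The projection $A\to D_J$ is the gerbe of Lemma 3 for the matrix $(v_{\alpha i})_{\alpha\in C,\,i\in J}$.

Let $\chi_\nu$ be the $T$-weight of $U_\nu$ on $A$. By \eqref{rel}, it is non-zero for normal $\nu$. Call the indices $\alpha\in C$ and $\tau_i$, $i\notin J$, the {\em edge directions} at $A$. Their weights are linearly independent.

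Dropping an edge direction $a$ from the list of normal divisors, and adding $\ep_i$ if $a=\tau_i$, defines a stratum $S$. It is a bundle of orbifold projective lines joining $A$ to another fixed stratum $A'$. These lines are all the compact closures of one-dimensional orbits. The inclusion $j:A\cap S\to A$ is the identity if $a\in C$, and is that of $A\cap B_{\ep_i}$ if $a=\tau_i$.

\medskip

The space $W$ is itself a toroidal modification of $X\times\CC^r$. Its maximal cones correspond to the pairs $(J,C)$, and we index them by the strata $A$. Assign weight $0$ to all of $R$ with respect to the divisors $\{t_i=0\}$. Any collection $b$, whether an I-function or not, then pulls back to a collection $b^W$ over a ring $R_W$. Its weights satisfy
\[
u_{\ep_i}+u_{\tau_i}=0,\qquad u_{\ep_i}+\sum_\alpha v_{\alpha i}u_\alpha=w_i .
\]
Fix a cone $K$ of $\Sigma$, and put
\[
V=\bigcap_{\alpha\in K}B_\alpha,\qquad F=I_K(b^W),
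\]
using the equivariant classes $U_\nu$ in \eqref{IK}. When $F$ is expanded at $z=\infty$, its coefficients lie in the non-localized cohomology $H_T^*(IV)$. The fixed strata of $V$ are the $A_{J,C}$ with $C\supset K$, and its edge directions are those not in $K$.

The self-intersection formula gives $F|_A=\Phi_A(I_J(b))$. Here, for any graded series $f$ on $D_J$,
\begin{equation}\label{Phi}
\Phi_A(f)=\sum_{w,l}y^u\,f_w\,
\frac{\prod_{i\notin J}\prod_{u_{\ep_i}<k\le w_i}(\rho_i+kz)}
{\prod_{\nu\ \mathrm{absent}}l_\nu!\,z^{l_\nu}\ \prod_{\nu\ \mathrm{normal},\ \nu\notin K}(U_\nu)_{u_\nu}} ,
\end{equation}
where $l_\nu\in\ZZ_{\ge0}$, $u=u_A(w,l)$, and $f_w$ is pulled back to $A^u$. Let $\LL_A^{\tw}$ be the cone twisted by the inverse Euler class of the normal bundle of $A$ in $V$.

\stat{Lemma 4.}{If $f\in\LL_{D_J}$ is graded, then the expansion of $\Phi_A(f)$ at $z=0$ lies on $\LL_A^{\tw}$.}

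{\em Proof.} The series $\varphi_A(f)$ lies on $\LL_{D_J}$ over $R_W$, with Novikov variables $\varphi_A(Q^d)$. These are the variables assigned to curves in $A$. For $i\notin J$, use $u_{\ep_i}$ as the weight for $\mathcal O(D_i)$. For each absent $\nu$ apply the operator
\[
\exp\Big(\frac{q_{A,\nu}}z\prod_{i\notin J}\ \prod_{k=0}^{v_{\nu i}-1}(\nabla_i-kz)\Big),
\]
where $v_{\nu i}=0$ if $\nu$ is one of the $\tau$'s. By Lemma 1 we stay on the cone. Multiplication by $q_{A,\nu}$ lowers $u_{\ep_i}$ by $v_{\nu i}$. The result is therefore \eqref{Phi} without the normal factors, regarded as a series on $D_J$.

For $i\in J$, the numbers $\sum_{\alpha\in C}v_{\alpha i}u_\alpha$ are weights for $\mathcal O(D_i)$, and in each term they are congruent to $w_i$. So Lemma 3 lifts the series to $\LL_A$. Lemma 2 then supplies the normal factors. \qed

\medskip

Let $a$ be an edge direction at $A$. An {\em edge} of degree $c>0$ is a cover of one of the lines in $S$, branched only at the ends, of degree $c$ against $B_a$. Let $\beta_\nu$ be its degree against $B_\nu$. For a vector $u$ with $u_a\equiv c\pmod\ZZ$, put
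\begin{equation}\label{C}
C_{\beta,u}(z)={\prod_{\nu\notin K}}'\ \frac{\prod_{k\le0}(U_\nu+kz)}{\prod_{k\le\beta_\nu}(U_\nu+kz)},\qquad k\in u_\nu+\ZZ .
\end{equation}
The classes $U_\nu$ are restricted to $A$. The prime means that $U_a+cz$ is omitted from the denominator and that, if $a=\tau_i$ and $c\in\ZZ$, the factor $U_{\ep_i}$ is omitted from the numerator. Edges carry classes on $A'^{\,u-\beta}$ to classes on $(A\cap S)^u$, and we suppress this from the notation.

Let $\FF$ be the point of the equivariant cone of $V$ which has the same polynomial part at $z=\infty$ as $F$. The following proposition is proved in the Appendix.

\stat{Proposition.}{(i) The coefficients of $\FF$ at $z=\infty$ lie in $H_T^*(IV)$. The restriction of $\FF$ to a general fiber of $V\to\CC^r$ lies on the cone of that fiber.

(ii) The coefficient of each monomial $y^u$ in $\FF|_A$ is rational in $z$, and the expansion of $\FF|_A$ at $z=0$ lies on $\LL_A^{\tw}$.

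(iii) On $A^u$, the poles other than $0$ and $\infty$ are at $z=-\chi_a/c$, where $a$ is an edge direction and $0<c\equiv u_a$. The principal part at such a pole is
\begin{equation}\label{rec}
\frac{y^\beta}{U_a+cz}\ j_*\Big[\big(C_{\beta,u}\cdot\FF|_{A'^{\,u-\beta}}\big)\big|_{z=-U_a/c}\Big].
\end{equation}}

\stat{Lemma 5.}{For every collection $b$, the series $F$ also satisfies (iii).}

{\em Proof.} In \eqref{Phi} we have $u_{\ep_i}\le0$ for $i\in J$. So the poles of $F|_A$ other than $0$ and $\infty$ come from factors $U_a+cz$ with $a$ an edge direction, and different factors give different poles. The principal part of $h(z)/(U_a+cz)$, with $h$ regular at the pole, is $h(-U_a/c)/(U_a+cz)$. The weight of the edge direction at $A'$ is a negative multiple of $\chi_a$, so $F|_{A'}$ is regular at $z=-\chi_a/c$.

We compare the term $y^u$ of $F|_A$ with the term $y^{u-\beta}$ of $F|_{A'}$. The first can have the pole, and the second can be non-zero, only if $u_a-c\in\ZZ_{\ge0}$. For the second this holds because $B_a$ is absent from $A'$. Assume this condition. Both terms are built from the same class $b_w$, since the edge is contracted in $X$. The divisors transversal to both $A$ and $A'$ have $\beta_\nu=0$, and they contribute the same factors and push-forwards to both terms.

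The class $U_\nu-\beta_\nu U_a/c$ has degree $0$ on the fibers of $S$. Hence $U_\nu|_{A'}=U_\nu+\beta_\nu z$ at $z=-U_a/c$. It remains to apply, for each of the other $\nu\notin K$, the identity
\[
\frac1{(x)_{u_\nu}}=\frac{\prod_{k\le0}(x+kz)}{\prod_{k\le\beta_\nu}(x+kz)}\cdot
\frac1{(x+\beta_\nu z)_{u_\nu-\beta_\nu}},\qquad k\in u_\nu+\ZZ,
\]
at $x=U_\nu$. For an absent divisor we have $x=0$, and the identity also accounts for the vanishing of both terms when $u_\nu<0$. For $\nu=a$ we first remove $x+cz$ from both sides.

If $a=\tau_i$, then $u_{\ep_i}\le\beta_{\ep_i}=-c<0$. The term of $F|_A$ is then a push-forward by $j$, and by \eqref{IK} it contains $\gamma_{u_{\ep_i}}(x)$ in place of $1/(x)_{u_{\ep_i}}$. When $c\in\ZZ$, we accordingly divide the identity for $\nu=\ep_i$ by $x$ before substituting. These are the two omissions in \eqref{C}. \qed

\stat{Lemma 6.}{If $b$ is an I-function of $(X,D)$, then $F=\FF$.}

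{\em Proof.} Suppose that $F$ and $\FF$ agree modulo the $k$-th power of the maximal ideal of $R_W$, and consider them modulo the next power. Their principal parts at non-zero poles agree by \eqref{rec}, because $y^\beta$ lies in the maximal ideal. Their principal parts at $0$ agree by Lemma 4, part (ii) of the Proposition, and \eqref{order}. Their polynomial parts agree by definition. Thus $F|_A=\FF|_A$ for all $A$.

The diagonal subgroup of $T$ contracts $\CC^r$, and $IV$ is projective over $\CC^r$. So $IV$ is equivariantly formal, and restriction to the fixed locus is injective. \qed

\sect{7. Proof of Theorem 1.}
A related pair is the pair of modifications of a collection $b$ with $r=1$. Namely, $b_w=(\rho)_wf_w$ for $w\ge0$ and $b_w=g_w$ for $w<0$. Take the trivial fan with $v=1$, and $K=\emptyset$. Then $V=W$ is the blow-up of $X\times\CC$ along $Y\times0$, and its fixed strata are $X$ and $Y$. Writing $q^{u_\tau}$ for $y^u$ embeds $R_W$ in $R((q^{1/N}))$, and \eqref{Phi} becomes
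\begin{equation}\label{two}
\begin{aligned}
\Phi_X(f)&=\sum_w\sum_{l\ge0}q^{l-w}f_w\,\frac{\prod_{w-l<k\le w}(\rho+kz)}{l!\,z^l\,(\la-\rho)_{l-w}},\\
\Phi_Y(g)&=\sum_w\sum_{l\ge0}q^{l}\,\frac{g_w}{l!\,z^l\,(\la)_{-l}\,(\rho-\la)_{w+l}} .
\end{aligned}
\end{equation}

We use induction on $\dim R$, the case $R=\CC$ being trivial. Choose a non-zero homogeneous $e\in\m$ with $e\m=0$, and let $w$ be its weight. The theorem holds over $R/(e)$, so
\[
\delta_X(f)=e\,\eta_X,\qquad\delta_Y(g)=e\,\eta_Y,
\]
with $\eta_X\in z^{-1}H^*(X^w)[z^{-1}]$ and $\eta_Y\in z^{-1}H^*(Y^w)[z^{-1}]$. By hypothesis, $\eta_X=0$ if $w\ge0$, and $\eta_Y=0$ if $w<0$. We must show that the other one vanishes too.

\medskip

{\em Linearization.} Modulo $\m$, the Novikov variables of the fixed strata vanish, and both series \eqref{two} are $z+O(q)$. Suppose that $F|_A$ is changed by $e(q^kh+\cdots)$, where the dots stand for higher powers of $q$. Since $e\m=0$, observation \eqref{order} shows that
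\begin{equation}\label{lin}
\delta_A^{\tw}(F|_A)\quad\text{changes by}\quad e\,(q^k[h]_-+\cdots).
\end{equation}
Here $[h]_-$ is the principal part at $z=0$.

\medskip

{\em The leading defect is a global class.} Put
\[
\Theta=\big(\delta_X^{\tw}(F|_X),\ \delta_Y^{\tw}(F|_Y)\big),
\]
and suppose that $\Theta\ne0$. Then $F\neq\FF$, by part (ii) of the Proposition. Lemma 6 over $R/(e)$ gives
\[
F-\FF=e\,(q^kh+\cdots),\qquad h\neq0 .
\]
Both series satisfy the linear recursion \eqref{rec}, in which $y^\beta=q^c$ with $c>0$. So the restrictions of $h$ have no poles at $z\ne0,\infty$. They vanish at $z=\infty$, and are therefore polynomials in $1/z$ without constant term.

By \eqref{lin}, the leading coefficient of $\Theta$ in $q$ is $e\,(h|_X,h|_Y)$. By part (i) of the Proposition, the coefficient of each power of $z$ in $(h|_X,h|_Y)$ is the restriction of a class from $H^*_T(IW)$. In particular it is polynomial in $\la$.

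\medskip

{\em The case $w\ge0$.} Suppose that $\eta_Y\neq0$, and let $\kappa z^{-n}$ be its most singular term. The series $f$ and $g-e\eta_Y$ are graded points of $\LL_X$ and $\LL_Y$. Lemma 4, \eqref{two} and \eqref{lin} give
\[
\Theta=e\,\Big(0,\ \Big[\frac{\eta_Y}{(\rho-\la)_w}\Big]_-+\cdots\Big).
\]
Taking the coefficient of $z^{-n}$, we find that $\big(0,\kappa/(\rho-\la)^{\lceil w\rceil}\big)$ is the restriction of a global class. If $w>0$ this is impossible, since it is not polynomial in $\la$.

If $w=0$, restrict the global class to the exceptional $\CC P^1$-bundle over $Y^0$. Its values on the two fixed sections are congruent modulo $\la-\rho$. So the monic polynomial $\la-\rho$ divides the constant $\kappa$, and $\kappa=0$. This is again a contradiction.

\medskip

{\em The case $w<0$.} Suppose that $\eta_X\ne0$, with most singular term $\kappa z^{-n}$. Now $f-e\eta_X$ and $g$ are graded points of the cones, and in the same way
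\[
\Theta=e\,\Big(q^{-w}\Big[\frac{\eta_X}{(\la-\rho)_{-w}}\Big]_-+\cdots,\ 0\Big).
\]
The coefficient of $z^{-n}$ in the leading term is $\kappa/(\la-\rho)^{\lceil-w\rceil}$, which is not polynomial in $\la$. This contradiction completes the proof. \qed

\sect{8. Proof of Theorem 3.}
Let $K$ be any cone of $\Sigma$. By Lemma 6 we have $F=\FF$ on the corresponding stratum $V$. Restrict this equality to a general fiber of $V\to\CC^r$, which is the stratum $D'_K$ of $X_\Sigma$.

If $u_{\ep_i}\ne0$, then one of $u_{\ep_i}$ and $u_{\tau_i}$ is negative, and the term $y^u$ of $F$ is supported over $t_i=0$. The remaining terms restrict to $I_K(\pi^*b)$. By part (i) of the Proposition, this series lies on $\LL_{D'_K}$. \qed

\sect{9. Mirror formulas.}
Take first the undivided orthant, with $v_i=a_ie_i$.

\stat{Corollary 4.}{Let $X'$ be the stack of $a_i$-th roots of the divisors $D_i$, and let $b$ be any I-function of $(X,D)$. Then $\LL_{X'}$ contains the series
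\[
\sum_w\iota_*(\pi^*b_w)\prod_i\gamma_{w_i/a_i}(\rho_i/a_i),
\]
whose term of weight $w$ lies in the sectors where the roots have ages $-w_i/a_i$.}

For nef divisors in a manifold one can take $b=\sum_dJ_dQ^d\prod_i(\rho_i)_{\rho_i(d)}$, where $J_X=\sum J_dQ^d$. This gives the non-extended I-functions of \cite{FTY,TY}. For non-nef divisors, Theorem 2 constructs $b$ recursively from the strata; compare the mirror map in $D$ of \cite{Y1,Y2}.

Next subdivide the orthant along a positive integer vector $(a_1,\dots,a_r)$, with $r\ge2$. We write out the nef case, in which only $J_X$ is needed.

\stat{Corollary 5.}{Let $D_1,\dots,D_r$ be transversal smooth nef divisors in a projective manifold $X$. Let $X'$ be the blow-up along their intersection with weights $a_i$, and let $E$ be the exceptional class. Then $\LL_{X'}$ contains
\[
\sum_d\sum_{k\in\QQ}J_d\,Q^dy^k\,\frac{\mathbf 1_k}{(E)_k}\prod_{i=1}^r
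\frac{(\rho_i)_{\rho_i(d)}}{(\rho_i-a_iE)_{\rho_i(d)-a_ik}} .
\]
Here $y$ records the degree against $E$, and $\mathbf 1_k$ is the unit class of the sectors, if any, on which $\mathcal O(E)$ has age $-k$.}

For example, take a line and a conic in $\CC P^2$, with $a_1=a_2=1$. At the origin of the parameter space, with $z=1$, $Q=s^3$ and $y=s^{-1}$, the component along $1$ is
\[
\sum_{0\le k\le d}\frac{(2d)!\ s^{3d-k}}{(d!)^2\,k!\,(d-k)!\,(2d-k)!}
=1+4\frac{s^2}{2!}+6\frac{s^3}{3!}+36\frac{s^4}{4!}+120\frac{s^5}{5!}+490\frac{s^6}{6!}+\cdots
\]
These coefficients agree with the quantum period of the del Pezzo surface of degree $7$, computed from its toric description.

\sect{10. Further comments.}

{\em On the hypotheses.} One might hope to drop the equations of $Y$ from Theorem 1 and to compute the invariants of any divisor from $X$ alone. This is impossible. On the K3 surface of the Introduction, $f=z$ and $g=z$ are related and $f\in\LL_X$, but $g\notin\LL_Y$.

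No other formula depending only on the deformation class of $(X,\rho)$ can succeed either. On the Hirzebruch surface $\mathbb F_2$, take the union of the $(-2)$-section and a disjoint section. Under deformation to $\CC P^1\times\CC P^1$, its class becomes that of two disjoint lines of one ruling. The first divisor has non-zero invariants in a degree of square $-2$, and the second has none.

The equations \eqref{eqs} are also independent. Suppose that $D^w_{\Neg(w)}$ is non-empty, and adjoin to $R$ an element $e$ of weight $w$ with $e^2=e\m=0$. Adding $e/z$ to $b_w$ violates the equation of weight $w$ and no other.

\medskip

{\em On the symplectic form.} Let $X$ be a manifold, and let $(f,g)$ and $(f',g')$ satisfy \eqref{related}. The projection formula gives
\[
\big(f_w(-z),f'_{-1-w}(z)\big)_X=\big(g_w(-z),g'_{-1-w}(z)\big)_Y .
\]
So the two lines of \eqref{related} are adjoint to each other. The correspondence respects the symplectic forms of \cite{CG} when weight $w$ is paired with weight $-1-w$.

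\medskip

{\em On the scope.} Our results concern genus $0$ and divisors. We do not treat zero loci of non-split bundles, and we do not know whether the correspondence has a quantization which relates the potentials of higher genus.

\section*{Appendix. The proof of the Proposition}

A compact connected curve in $V$ lies in a fiber over $\CC^r$. So the moduli spaces of stable maps are proper over $\CC^r$, and the evaluation maps are proper. The sum in \eqref{defect} is a push-forward along the last evaluation map, and it is therefore defined without localization. Over $(\CC^\times)^r$, both $V$ and its moduli spaces are products. This proves (i).

For (ii) and (iii) we apply virtual localization \cite{GP}, following \cite{Gi1,Br,CCIT2}. A fixed stable map consists of curves in the fixed strata, joined by edges. The weights of the edge directions at $A$ are linearly independent. Hence the tangent weights of two edges at a common node never cancel, and such nodes cannot be smoothed within the fixed locus.

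Suppose that the last marked point maps to $A$. It lies either on a curve in $A$ or at the end of an edge. In the first case $\psi$ is nilpotent, and the pole is at $z=0$. In the second case $\psi=-U_a/c$.

Denote the total contribution of the second kind by $\xi_A(z)$. A tree attached to a curve in $A$ contributes $\xi_A(-\psi)$ at the point of attachment, because $U_a/c-\psi$ is the factor which smooths the node. Thus the contributions of the first kind form the sum of twisted correlators in \eqref{defect}, with input $t|_A+\xi_A$. This proves (ii) and locates the poles.

To compute $\xi_A$, cut off the edge which carries the last marked point, and put $\zeta=-U_a/c$. There are four factors.

\medskip

(a) {\em The rest of the tree.} Together with the gluing and the smoothing of the node, it contributes $\FF|_{A'}$ at $z=\zeta$. The summands $\zeta$ and $t(\zeta)$ of this value arise when the far end of the edge is an unmarked point or a marked point, respectively.

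If the output lies in $A^u$, then $\mathcal O(B_\nu)$ has age $u_\nu$ at the marked point, since the Poincar\'e pairing inverts sectors. Its age at the far end is then $\beta_\nu-u_\nu$. So the relevant sector of $A'$ is $A'^{\,u-\beta}$, and $u_a\equiv c$.

\medskip

(b) {\em The family of edges.} Near a point of $A\cap S$ with stabilizer $G$, the line is $[\CC/G]$, where $G$ acts by a character $\vartheta$. An edge with monodromy $\sigma\in G$ of order $m$ is given by $x\mapsto x^{mc}$, and it extends uniquely over the far end.

Its automorphisms are the pairs $(\sigma',\omega)$, with $\sigma'$ in the centralizer $G_\sigma$ and $\omega^{mc}=\vartheta(\sigma')$, taken modulo $(\sigma,e^{2\pi i/m})$. There are $c\,|G_\sigma|$ of them. The family of edges therefore has degree $1/c$ over the sector of $A\cap S$, and the push-forward to $A$ is $c^{-1}j_*$.

\medskip

(c) {\em The marked point.} It contributes $1/(z-\zeta)$. Combined with the factor $c^{-1}$ from (b), this gives $1/(U_a+cz)$.

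\medskip

(d) {\em Deformations of the edge.} In equivariant K-theory,
\[
T_V=T_V^{\log}+\sum_{\nu\notin K}\big(\mathcal O(B_\nu)-\mathcal O\big).
\]
Up to trivial summands of weight $0$, the logarithmic tangent bundle is pulled back from $X$. It contributes neither moving weights nor obstructions on the edge. The Euler class of $H^0\ominus H^1$ of $\mathcal O(B_\nu)$ on the edge is
\[
\frac{\prod_{0\le k\le\beta_\nu}(U_\nu+k\zeta)}{\prod_{\beta_\nu<k<0}(U_\nu+k\zeta)},\qquad k\in u_\nu+\ZZ .
\]

The factors of $T$-weight $0$ are $U_a+c\zeta$ and the factors with $k=0$ and $\nu$ not normal. To see that there are no others, note that a normal $\nu\ne a$ can have $\chi_\nu$ proportional to $\chi_a$ only if $\nu=\ep_i$ and the edge ends on $B_{\tau_i}$. In that case the weight vanishes at $k=\beta_\nu<0$, which is outside the range.

We discard the factors of weight $0$ and invert the rest. Restriction to $A^u$ multiplies the result by the Euler class of the normal bundle of $A^u$ in $IV$. This class is the product of the $U_\nu$ over the normal $\nu\notin K$ with $u_\nu\in\ZZ$. The outcome is $C_{\beta,u}(\zeta)$.

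\medskip

The product of (a)--(d) and the Novikov variable $y^\beta$ of the edge is \eqref{rec}. \qed

\begin{thebibliography}{99}

\bibitem{AJT} E. Andreini, Y. Jiang, H.-H. Tseng, {\em Gromov--Witten theory of root gerbes I: structure of genus $0$ moduli spaces}, J. Differential Geom. 99 (2015).

\bibitem{Br} J. Brown, {\em Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014).

\bibitem{Co} T. Coates, {\em The quantum Lefschetz principle for vector bundles as a map between Givental cones}, arXiv:1405.2893.

\bibitem{CCIT1} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, {\em Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J. 147 (2009); arXiv:math/0702234.

\bibitem{CCIT2} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, {\em A mirror theorem for toric stacks}, Compos. Math. 151 (2015).

\bibitem{CGI} T. Coates, A. Gholampour, H. Iritani, Y. Jiang, P. Johnson, C. Manolache, {\em The quantum Lefschetz hyperplane principle can fail for positive orbifold hypersurfaces}, arXiv:1202.2754.

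\bibitem{CG} T. Coates, A. Givental, {\em Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007); arXiv:math/0110142.

\bibitem{FL} H. Fan, Y.-P. Lee, {\em Towards a quantum Lefschetz hyperplane theorem in all genera}, arXiv:1712.03573.

\bibitem{FTY} H. Fan, H.-H. Tseng, F. You, {\em Mirror theorems for root stacks and relative pairs}, Selecta Math. 25 (2019).

\bibitem{Gi1} A. Givental, {\em Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), 613--663.

\bibitem{GP} T. Graber, R. Pandharipande, {\em Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{Ir} H. Iritani, {\em Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{JTY} Y. Jiang, H.-H. Tseng, F. You, {\em The quantum orbifold cohomology of toric stack bundles}, Lett. Math. Phys. 107 (2017).

\bibitem{SW} N. Sultani, R. Webb, {\em Subtleties of quantum Lefschetz without convexity}, arXiv:2208.08987.

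\bibitem{TT} X. Tang, H.-H. Tseng, {\em A quantum Leray--Hirsch theorem for banded gerbes}, J. Differential Geom. 119 (2021).

\bibitem{Ts} H.-H. Tseng, {\em Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010); arXiv:math/0506111.

\bibitem{TY} H.-H. Tseng, F. You, {\em A mirror theorem for multi-root stacks and applications}, Selecta Math. 29 (2023).

\bibitem{W1} J. Wang, {\em A mirror theorem for Gromov--Witten theory without convexity}, arXiv:1910.14440.

\bibitem{W2} J. Wang, {\em Quantum Lefschetz theorem revisited}, preprint, 2023.

\bibitem{Y1} F. You, {\em Relative mirror symmetry, theta functions and the Gamma conjecture}, arXiv:2508.06750.

\bibitem{Y2} F. You, {\em Relative mirror symmetry for non-Fano varieties}, arXiv:2510.13027.

\end{thebibliography}

\end{document}
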